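# A short proof of the affine Macdonald denominator and evaluation formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rains, Sun and Varchenko conjectured product formulas for the denominator and the principal value of the Etingof–Kirillov affine Macdonald polynomials. They proved the first case, $n=k=2$, by means of elliptic hypergeometric integrals. We give a direct proof from standard properties of the $R$-matrix, with no integrals and no special-function identities. It works for all $n$ and $k$, so it also proves both conjectures.

## 1. Introduction

Fix $n\ge2$ and $m\ge0$, and put $k=m+1$. Let $\alpha_i$ ($i\in\mathbb Z/n$) be the simple roots of $\widehat{\mathfrak{sl}}_n$, $Q$ the root lattice and $\rho$ the affine Weyl vector. Put $\delta=\sum\alpha_i$, $p=e^{-\delta}$ and $\operatorname{ht}\beta=(\rho,\beta)$. Let $U=U_q(\widehat{\mathfrak{sl}}_n)$ over $\mathbb Q(q)$, with
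$$\Delta e_i=e_i\otimes1+K_i\otimes e_i,\qquad \Delta f_i=f_i\otimes K_i^{-1}+1\otimes f_i .$$

For $\gamma=\sum\gamma_i\alpha_i\in Q$ put $a_i=a_i(\gamma)=m+\gamma_i-\gamma_{i-1}$. With $[a]=(q^a-q^{-a})/(q-q^{-1})$, the formulas
$$e_iu_\gamma=[a_{i+1}]\,u_{\gamma+\alpha_i},\qquad f_iu_\gamma=[a_i]\,u_{\gamma-\alpha_i},\qquad K_iu_\gamma=q^{a_i-a_{i+1}}u_\gamma$$
define a module $\widetilde W$ with basis $u_\gamma$ of weight $\gamma$. The $u_\gamma$ with all $a_i\ge0$ span a submodule $W$, the loop module $\mathrm{Sym}^{nm}\mathbb C^n(z)$.

For a dominant integral weight $\lambda$, let $L$ be the irreducible module with highest weight $\Lambda=\lambda+m\rho$ and highest vector $v$. There is a unique intertwiner $\Phi=\sum_\gamma\Phi_\gamma\otimes u_\gamma:L\to L\,\widehat\otimes\,W$ with $\Phi_0v=v$. Etingof and Kirillov [EK1] define
$$\chi_\lambda=\sum_\mu e^\mu\operatorname{tr}(\Phi_0|L_\mu),\qquad J_\lambda=\chi_\lambda/\chi_0 .$$

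**Theorem.** *(A) We have $\chi_0=e^{m\rho}D$, where*
$$D=\prod_{s\ge1}G(p^s)\ \prod_{j=1}^m\ \prod_{\alpha>0\text{ real}}(1-q^{2j}e^{-\alpha}),\qquad G(z)=\prod_{j=1}^m\frac{(1-q^{2j}z)^n}{1-q^{2nj}z}.$$

*(B) For complex $|q|>1$, the series $\chi_\lambda$ and $J_\lambda$ converge absolutely at $e^\mu=q^{2(\mu,k\rho)}$. At this point $J_\lambda=q^{2(\lambda,k\rho)}P(\lambda+k\rho)/P(k\rho)$, where*
$$P(\nu)=\prod_{j=1}^m\prod_{s\ge1}\frac{1-q^{-2s(\delta,\nu)-2j}}{1-q^{-2s(\delta,\nu)-2nj}}\ \prod_{j=0}^m\prod_{\alpha>0}\bigl(1-q^{-2(\alpha,\nu)-2j}\bigr)^{\operatorname{mult}\alpha}.$$

These are the denominator and evaluation conjectures of [RSV], where our $k$ is written $\mathsf k$. Take $n=k=2$, $\lambda=\mu\alpha_1/2+\ell\Lambda_0$ and $y=q^{-2(\ell+4)}$. In infinite Pochhammer notation we get the two main theorems of [RSV]:
$$\chi_0=e^\rho\,\frac{(q^2p;p)^2}{(q^4p;p)}\,(q^2e^{-\alpha_0},q^2e^{-\alpha_1};p),$$
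$$J_\lambda(q^{4\rho})=q^{2\mu}\,\frac{(q^{-2};y)}{(q^{-4};y)}\cdot\frac{(q^{-2\mu-4},\,q^{2\mu+4}y,\,q^{-2\mu-6},\,q^{2\mu+2}y,\,y,\,q^{-2}y;\,y)}{(q^{-4};q^{-2})\,(q^{-6};q^{-8})\,(q^{-2};q^{-8})}.$$

**Earlier work.** Etingof and Kirillov [EK1, Theorem 11.1] found the real-root factors of $\chi_0$:
$$\chi_0/(e^{m\rho}D)\ \text{ is a power series in $p$ alone.}\tag{1}$$
They left this series undetermined. To my knowledge, the only earlier proof of a nontrivial case of (A) or (B) is that of [RSV], for $n=k=2$. It has two stages. First, Sun [Su] expresses $\chi_\lambda$ as a Felder–Varchenko integral, using bosonization, Jackson integrals, the BGG resolution and the dynamical Weyl group. Then [RSV] evaluate the integral through a series of theta-function identities and two cases of Spiridonov's elliptic beta integral.

**What is new.** We remove both stages, and with them the restriction on $n$ and $k$.

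- For (A), the quasi-$R$-matrix shows that the logarithm of the series (1) is invariant under $q\mapsto q^{-1}$ (§3). Its coefficients are also polynomials in $q^{2m}$, which forces them to vanish (§4).
- For (B), we compute one trace in two ways (§5). This gives (B) as a formal identity, and §6 supplies convergence.

The factor $G$ comes from one small calculation, which is a single line when $n=2$. Apart from (1), we quote only general facts about Kac–Moody algebras and quantum groups, each stated where it is used. Nothing from [RSV] or [Su] is used.

## 2. The quasi-$R$-matrix

The bar involution inverts $q$ and $K_i$, and fixes $e_i,f_i,v,u_\gamma,e^\mu$. Let $\bar\Delta$ and $\bar\Phi$ be the conjugates of $\Delta$ and $\Phi$. The quasi-$R$-matrix $\Theta=1+\sum_{\beta>0}\Theta_\beta$, with $\Theta_\beta\in U^-_{-\beta}\otimes U^+_\beta$, satisfies [Lu, Ch. 4]
$$\Delta(x)\Theta=\Theta\bar\Delta(x),\qquad \bar\Theta=\Theta^{-1},\qquad(\Delta\otimes1)\Theta=\Theta^{23}\widehat\Theta^{13}.\tag2$$
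The hat inserts $K_\beta^{-1}$ in the middle factor of the term of degree $\beta$.

The intertwining property gives
$$e_i\Phi_\gamma=\Phi_\gamma e_i-[a_{i+1}(\gamma)+1]\,K_i\Phi_{\gamma-\alpha_i}.\tag3$$
Since $L$ has no singular vectors below $v$, this determines the vectors $w_\gamma=\Phi_\gamma v$ from $w_0=v$, even if $W$ is replaced by $\widetilde W$. By (2), $\Theta\bar\Phi$ is an intertwiner with the same leading term as $\Phi$. Hence
$$\Phi=\Theta\bar\Phi.\tag4$$

We write $c(\mu)=(\mu,\mu+2\rho)$ and $X_\lambda=e^{-\Lambda}\chi_\lambda=\sum_{\beta\ge0}x_\beta e^{-\beta}$.

## 3. The effect of $q\mapsto q^{-1}$

Choose an additive *slope* $\sigma:Q\to\mathbb R$ with kernel $\mathbb Z\delta$ and $\sigma(\alpha_i)>0$ for $i\ne0$. The monomial $e^{-\beta}$ and the elements of $U^\pm_{\pm\beta}$ are given degree $\beta$ and slope $\sigma(\beta)$.

By induction on height, every series $Y=1+\sum_{\beta>0}Y_\beta$ in a graded algebra factors uniquely as $Y_+Y_\circ Y_-$, where the factors are $1$ plus terms of nonzero degree and of positive, zero and negative slope respectively. Their components are polynomials in the $Y_\beta$.

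Write $\Theta=\Theta_+\Theta_\circ\Theta_-$. Let $A_\pm\subset U^-$ be the unital subalgebra generated by the first tensor factors of $\Theta_\pm$. The next lemma is a form of the Khoroshkin–Tolstoy twist [KT2].

**Lemma 1.** *We have $\Delta A_+\subset A_+\otimes U$, $\ \bar\Delta A_-\subset A_-\otimes U$, and*
$$(\Theta_+^{12})^{-1}\,(\Delta\otimes1)(\Theta_\circ)\,\Theta_+^{12}=\Theta_\circ^{23}\widehat\Theta_\circ^{13}.\tag5$$

*Proof.* Grade by the third tensor factor and put $Y=\Theta^{23}\widehat\Theta_+^{13}$. By (2) and uniqueness of factorization,
$$(\Delta\otimes1)\Theta_+=Y_+,\qquad(\Delta\otimes1)\Theta_\circ=Y_\circ\widehat\Theta_\circ^{13}.$$
The first factors of $Y_+$ and $Y_\circ$ lie in $A_+$, which gives the first inclusion. The counit on the first factor sends $Y_\circ$ to $\Theta_\circ^{23}$. So the two sides of (5) differ by terms whose first factor has positive slope.

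Apply the same argument to $\bar\Delta$, $-\sigma$ and $\bar\Theta=\Theta_-^{-1}\Theta_\circ^{-1}\Theta_+^{-1}$. It gives the second inclusion, and shows that the first factors of $(\bar\Delta\otimes1)\Theta_\circ$ have slope $\le0$. By (2), the left side of (5) is the conjugate of this element by $(\Theta_\circ\Theta_-)^{12}$. So no positive slopes occur in it. ∎

Define $\phi(z)=\sum\phi_sz^s$ by $\Theta_\circ(u_0\otimes u_0)=\sum_s\phi_s\,u_{-s\delta}\otimes u_{s\delta}$.

**Proposition 2.** *The ratio $\chi_\lambda/\bar\chi_\lambda$ is independent of $\lambda$, so $\bar J_\lambda=J_\lambda$. The slope-zero part of $\log(\chi_\lambda/\bar\chi_\lambda)$ is $\sum_{s\ge1}\log\phi(p^s)$.*

*Proof.* Write $\operatorname{Tr}T=\sum_\mu e^\mu\operatorname{tr}(T|L_\mu)$, using the diagonal blocks of $T$, and identify $u_0$ with $1$. For $F\in U^-$ of degree $\beta$ we have $\operatorname{Tr}(FT)=e^{-\beta}\operatorname{Tr}(TF)$. By (4) we may put
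$$\Psi=\Theta_+^{-1}\Phi=\Theta_\circ\Theta_-\bar\Phi .$$

Let $F\in A_+$ have degree $\beta>0$. By Lemma 1, $\Delta F=F\otimes K_\beta^{-1}+\sum F'\otimes F''$ with $F'\in A_+$ of smaller degree. Moving $F$ once around the trace gives
$$(1-q^{(\beta,\beta)}e^{-\beta})\operatorname{Tr}(F\Phi)=e^{-\beta}\sum F''\operatorname{Tr}(F'\Phi).$$
By induction, $\operatorname{Tr}\Psi=P_+\chi_\lambda$, where $P_+$ is independent of $\lambda$ and $P_+-1$ has only positive slopes. Likewise $\operatorname{Tr}(\Theta_-\bar\Phi)=P_-\bar\chi_\lambda$, with negative slopes.

Define $H(z)=\sum H_sz^s$ by $\Theta_\circ(w\otimes u_0)=\sum H_sw\otimes u_{s\delta}$, and put $\Psi_\circ=\sum_s\Psi_{s\delta}$. Since $K_\delta=1$ on $W$, (5) gives $\Psi_\circ H(z)=\phi(z)H(z)\Psi_\circ$. Therefore $t(z)=\operatorname{Tr}(H(z)^{-1}\Psi_\circ)$ satisfies
$$t(z)=\operatorname{Tr}\bigl(\Psi_\circ H(pz)^{-1}\bigr)=t(pz)/\phi(pz).$$
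Iterating gives $t(0)=t(1)\prod_{s\ge1}\phi(p^s)$. Here $t(0)=\operatorname{Tr}\Psi$ and $t(1)=\operatorname{Tr}(\Theta_\circ^{-1}\Psi)$, so
$$P_+\chi_\lambda=P_-\bar\chi_\lambda\prod_{s\ge1}\phi(p^s).$$
Take logarithms. ∎

To find $\phi$ we use two standard formulas, written in terms of Drinfeld's generators $h_{i,s}$ ($1\le i<n$, $s\neq0$).

* **The product formula** ([KT1], [Da]; see [FR, §3.3] for our conventions). On $W\otimes W$, the factors $\Theta_\pm$ are ordered products of the rank-one quasi-$R$-matrices of the real roots $\alpha>0$. The root vectors are obtained from the $e_i,f_i$ by $O(\operatorname{ht}\alpha)$ braid automorphisms. With $\mathsf C(q)=([(\alpha_i,\alpha_j)])_{1\le i,j<n}$,
$$\Theta_\circ=\exp\Bigl(-(q-q^{-1})\sum_{s\ge1}\sum_{i,j}\frac s{[s]}\,\mathsf C(q^s)^{-1}_{ij}\;h_{i,-s}\otimes h_{j,s}\Bigr).\tag6$$

* **The tableau formula** [FM, §4.5]. Let $t_1\le\dots\le t_{nm}$ be the word containing each letter $i\in\{1,\dots,n\}$ exactly $a_i(\gamma)$ times. For a constant $a$, which cancels in (6),
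$$h_{i,s}u_\gamma=\frac{[s]}s\,a^s\,y_i(q^s)\,u_{\gamma+s\delta},\qquad y_i(q)=\sum_{l:\,t_l=i}q^{2l+i-1}-\sum_{l:\,t_l=i+1}q^{2l+i+1}.\tag7$$

**Lemma 3.** $\phi=G/\bar G$.

*Proof.* We may assume $m>0$. Put $\tau=q^{2m+1}$ and
$$g=g(q)=\sum_{j=1}^m(q^{2j}-q^{-2j})=\frac{\tau+\tau^{-1}-q-q^{-1}}{q-q^{-1}}.$$
For $\gamma=0$, (7) gives $y_i=-qg\tau^i$. So $\log\phi=\sum_{s\geq1}\Xi(q^s)z^s/s$, where
$$\Xi(q)=(q-q^{-1})\,g^2\sum_{i,j}\mathsf C(q)^{-1}_{ij}\tau^{j-i}.$$
We must show that $\Xi=g(q^n)-ng$. For $n=2$ this is the identity $(q-q^{-1})g^2/[2]=g(q^2)-2g$. In general, applying the tridiagonal matrix $\mathsf C(q)$ verifies that
$$(q-q^{-1})\,g\sum_j\mathsf C(q)^{-1}_{ij}\tau^j=\frac{[n-i]+\tau^n[i]}{[n]}-\tau^i .$$
Hence $\Xi+ng=\frac g{[n]}\sum_{|i|<n}[n-|i|]\,\tau^i$, and this telescopes to $g(q^n)$. ∎

## 4. Proof of (A)

Let $M$ be the Verma module with highest weight $m\rho$. At this weight the intertwiner is explicit.

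**Lemma 4.** *There is an intertwiner $\widetilde\Phi:M\to M\,\widehat\otimes\,\widetilde W$ with $\widetilde\Phi_0v=v$. Each coefficient of $\widetilde X=e^{-m\rho}\operatorname{Tr}\widetilde\Phi$ is the value at $T=q^{2m}$ of a polynomial in $\mathbb Q(q)[T]$ independent of $m$.*

*Proof.* Define operators on $\widetilde W$ by
$$S_iu_\gamma=\frac{q^{a_{i+1}}}{q-q^{-1}}u_{\gamma+\alpha_i},\qquad S_i'u_\gamma=\frac{q^{-a_i}}{q-q^{-1}}u_{\gamma+\alpha_i}.$$
Then $e_i=S_i-S_i'K_i$, $\ S_i'S_j=S_jS_i'$ and $q^{-m}S_iu_0=q^mS_i'u_0$. The $S_i$ satisfy the Serre relations, as we see by taking the top power of $q^m$ in those for the $e_i$.

Let $\Gamma$ be obtained from $\Theta$ by substituting $S_i$ for $e_i$, and put $\xi=\Gamma(v\otimes u_0)$. By (2),
$$(e_i\otimes1+K_i\otimes S_i)\xi=q^{-m}\Gamma(v\otimes S_iu_0)=q^m(1\otimes S_i')\xi=(K_i\otimes S_i'K_i)\xi .$$
Thus $\Delta(e_i)\xi=0$, and we set $\widetilde\Phi(Fv)=\Delta(F)\xi$ for $F\in U^-$.

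Identify $M$ with $U^-$. The $u_\gamma$-component of $\xi$ depends on $m$ only through a factor $q^{m\operatorname{ht}\gamma}$. Returning from $u_\gamma$ to $u_0$ takes $\operatorname{ht}\gamma$ operators $f_i$, each contributing some $[m+j]$. Finally, $q^m[m+j]$ is a polynomial in $q^{2m}$. ∎

By the uniqueness in §2, $\widetilde\Phi$ lifts $\Phi$. So its components preserve the maximal submodule $M'$, which is generated by the $f_i^{m+1}v$. The trace over $M'$ is $e^{m\rho}(\widetilde X-X_0)$. We control it by the Casimir argument familiar from the Weyl–Kac formula.

**Lemma 5.** *If $\mu$ is maximal with $\operatorname{tr}(\widetilde\Phi_0|M'_\mu)\ne0$, then $c(\mu)=c(m\rho)$.*

*Proof.* For $x\in U$ put $t_\nu(x)=\operatorname{tr}(x\widetilde\Phi|M'_\nu)\in\widetilde W$. Cyclicity gives
$$t_\nu(f_ix)=K_i^{-1}t_{\nu+\alpha_i}(xf_i)+f_i\,t_{\nu+\alpha_i}(x),\qquad t_\nu(xe_i)=t_{\nu+\alpha_i}(e_ix)-e_i\,t_\nu(xK_i).$$
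Suppose all $t_{\nu+\alpha_i}$ vanish. Then $t_\nu$ vanishes on $\sum f_iU$, and it vanishes identically if also $t_\nu(1)=0$. By downward induction, $t_\nu=0$ for $\nu>\mu$, and $t_\mu$ vanishes on $\sum f_iU$.

On $M_\mu$ the quantum Casimir operator is given by an element of $1+\sum f_iU$, and it acts as $q^{c(m\rho)-c(\mu)}$ [Lu, §6.1]. As $t_\mu(1)\ne0$, this scalar is $1$. ∎

Now put $\psi=\log(\widetilde X/D)$. The coefficients of $\log D$ are linear combinations of geometric sums $\sum_{j=1}^mq^{2js}$ with $s\ge1$. By Lemma 4, the coefficient of $e^{-\beta}$ in $\psi$ is therefore $\psi_\beta(q,q^{2m})$, where $\psi_\beta(q,T)$ is a polynomial in $T$.

For $m\ge\operatorname{ht}\beta$, this is also the coefficient of $e^{-\beta}$ in $\log(X_0/D)$. If $\beta\notin\mathbb Z\delta$, it vanishes by (1), so $\psi_\beta=0$. If $\beta\in\mathbb Z\delta$, it is bar-invariant by Proposition 2 and Lemma 3. This holds for infinitely many $m$, so
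$$\psi_\beta(q,T)=\psi_\beta(q^{-1},T^{-1}).$$
A polynomial with this property is constant in $T$. Thus $\psi$ is a series in $p$ that does not depend on $m$.

By (1), for every $m$ the difference $\widetilde X-X_0$ is now $D$ times a series in $p$ without constant term. If it were nonzero, Lemma 5 would give $c(m\rho-s\delta)=c(m\rho)$ for some $s\ge1$. But these numbers differ by $2snk$. Hence $X_0=e^\psi D$ for every $m\geq0$. At $m=0$ we have $X_0=D=1$, so $\psi=0$. This proves (A). ∎

## 5. One trace computed in two ways

We adapt the Hopf-link argument used in finite type in [EK2]. In this section we work over $\mathbb Q((q))$, ordered by the sign of the leading coefficient, and $|\cdot|$ is the $q$-adic absolute value.

The module $L$ has a symmetric form with $\langle v,v\rangle=1$, orthogonal weight spaces and $e_i^\dagger=q^{-1}f_iK_i$. The module $W$ has a form with the same adjoints, given by
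$$\langle u_\gamma,u_\gamma\rangle=\prod_iq^{a_i(a_i-1)/2}[a_i]!\ \in 1+q\mathbb Z[q].$$
Tensor products of such forms again have these adjoints. Put $\|w\|=|\langle w,w\rangle|^{1/2}$.

By Kashiwara [Kas, §5.1], the crystal basis of $L$ is orthonormal modulo $q$ after each weight space is rescaled by a power of $q$. Each of its elements other than $v$ has the form $\tilde f_ib$. We use two consequences.

* The form is positive definite, so the norm of an orthogonal sum is the maximum of the norms.
* If $w\in L_\mu$ with $\mu\ne\Lambda$, then for some $i$ the orthogonal projection of $w$ to $f_iL$ has norm $\|w\|$.

The next lemma is essentially due to Date, Jimbo and Okado [DJO].

**Lemma 6.** *For $w\in L$ we have $\Phi_\gamma w\to0$ and $\|\Phi w\|=\|w\|$. In particular each $x_\beta$ is regular at $q=0$.*

*Proof.* Let $\gamma\neq0$ and $w_\gamma\ne0$. Choose $i$ as above for $w_\gamma$, and split $L$ orthogonally into irreducible modules for $e_i,f_i$. In some summand $V$, the component $w'$ of $w_\gamma$ has norm $\|w_\gamma\|$ and lies $\varepsilon\ge1$ steps below the top. The formula for $e_i^\dagger$ gives $\|e_iw'\|=|q|^{1-\varepsilon}\|w'\|$. With $l=(\Lambda,\alpha_i)$, (3) then yields
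$$\|w_\gamma\|\le|q|^{1+l-a_i+\varepsilon}\,\|w_{\gamma-\alpha_i}\|.$$

The module $V$ and the $\alpha_i$-string through $u_\gamma$ have highest weights $l-a_i+a_{i+1}+2\varepsilon$ and $a_i+a_{i+1}$. The projection of $\Phi v$ to their tensor product is a nonzero singular vector of weight $l$. The Clebsch–Gordan rule forces $l-a_i+\varepsilon\ge0$. By induction, $\|w_\gamma\|\le|q|^{\operatorname{ht}\gamma}$.

For each $i$, $W$ is an orthogonal sum of finite $\alpha_i$-strings $S$, and the corresponding parts $\Phi_S$ of $\Phi$ commute with $e_i,f_i$. So $\langle\Phi_Sf_iw,\Phi_Sf_iw\rangle=\langle\Phi_Sw,\Phi_Sf_i^\dagger f_iw\rangle$, and induction on weights gives $\Phi_\gamma w\to0$ for all $w$. Summing string by string shows that $\langle\Phi w,\Phi w_1\rangle$ is a form on $L$ with the same adjoints. It therefore equals $\langle\Phi v,\Phi v\rangle\langle w,w_1\rangle$, and $\|\Phi v\|=1$. ∎

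For a series $X$, let $X\{\nu\}$ be the result of substituting $e^{-\beta}=q^{2(\nu,\beta)}$. We recall the principal specialization [Kac, §10.10]:
$$d_\lambda:=\sum_\beta q^{2\operatorname{ht}\beta}\dim L_{\Lambda-\beta}=\prod_{\alpha>0}\Bigl(\frac{1-q^{2(\lambda+k\rho,\alpha)}}{1-q^{2(\rho,\alpha)}}\Bigr)^{\operatorname{mult}\alpha}.$$

**Proposition 7.** *For dominant $\lambda,\lambda'$ we have $X_\lambda\{\lambda'+k\rho\}\,d_{\lambda'}=X_{\lambda'}\{\lambda+k\rho\}\,d_\lambda$.*

*Proof.* Primes denote the objects obtained by exchanging $\lambda$ and $\lambda'$. The braiding
$$R:L'\otimes L\to L\otimes L',\qquad w'\otimes w\mapsto q^{(\Lambda,\Lambda')-(\operatorname{wt}w,\operatorname{wt}w')}\,\Theta(w\otimes w')$$
is a module map [Lu, §32.1]. On a summand of highest weight $\nu$, $R'R$ acts as $q^{c(\Lambda+\Lambda')-c(\nu)}$ [Dr], and this exponent is nonnegative. Also $R^\dagger=R'$, since these module maps agree on the generating subspace $v\otimes L'$. Hence $\|R\|\le1$.

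Define $B:L'\otimes L\to L\otimes L'$ by
$$\langle Bx,y\rangle=\bigl\langle(R\otimes1)(1\otimes\Phi)x,\ (1\otimes\Phi')y\bigr\rangle .$$
By Lemma 6 this converges and $\|B\|\le1$. Summing string by string shows that $B$ is a module map. Since $B^\dagger=B'$, the convergent sum
$$Z=\sum_\beta q^{2\operatorname{ht}\beta}\operatorname{tr}\bigl(R'B\,\big|\,(L'\otimes L)_{\Lambda+\Lambda'-\beta}\bigr)$$
is symmetric in $\lambda$ and $\lambda'$.

Let $\varrho$ act on $L_{\Lambda-\beta}$ by $q^{2\operatorname{ht}\beta}$, and let $E=\operatorname{tr}_L\bigl(R'B(1\otimes\varrho)\bigr)\in\operatorname{End}L'$. Multiply $[R'B,\Delta f_i]=0$ by $1\otimes K_i\varrho$ and take $\operatorname{tr}_L$. All sums converge, since $\|f_iK_i\|\le|q|^{-\operatorname{ht}\beta}$ on $L_{\Lambda-\beta}$. The terms with $1\otimes f_i$ cancel because $K_i\varrho$ commutes with $f_i$. What remains is $[E,f_i]=0$. So $E$ is a scalar, and $Z=E\,d_{\lambda'}$.

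We compute $E$ on $v'$. For $w,w_1\in L_{\Lambda-\beta}$ we have $R(v'\otimes w)=q^{(\Lambda',\beta)}w\otimes v'$, and so
$$\langle R'B(v'\otimes w),v'\otimes w_1\rangle=q^{2(\Lambda',\beta)}\langle\Phi_0w,w_1\rangle\langle u_0,u_0\rangle .$$
Thus $E=\langle u_0,u_0\rangle X_\lambda\{\Lambda'+\rho\}$, and the symmetry of $Z$ is the claim. ∎

Taking $\lambda'=0$ and using (A), we get the following identity in $\mathbb Q[[q]]$:
$$\frac{X_\lambda\{k\rho\}}{X_0\{k\rho\}}=\frac{D\{\lambda+k\rho\}\,d_\lambda}{D\{k\rho\}\,d_0}=\frac{P(\lambda+k\rho)}{P(k\rho)}\bigg|_{q\mapsto q^{-1}}.\tag8$$
Since $\bar J_\lambda=J_\lambda$, this is (B) as an identity of formal series in $q^{-1}$.

## 6. Convergence

A crude estimate suffices, because the maximum principle improves it. Fix $0<r<1$ and let $q\in\mathbb C$ be transcendental with $|q|=r$. Constants $C$ depend only on $r,n,m,\lambda$.

**Lemma 8.** *There is $b=b(n,m)$ such that every eigenvalue of $\Phi_0$ on $L_{\Lambda-\beta}$ has modulus at most $Cr^{-(b+1)\operatorname{ht}\beta}$.*

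*Proof.* **Step 1: the $R$-matrix.** Give $W\otimes W$ the $\ell^1$-norm in the basis $u_\gamma\otimes u_{\gamma'}$. On $W$, each braid automorphism is conjugation by a monomial matrix with entries $\pm q^j$, where $|j|$ is bounded in terms of $nm$. So for some $b'=b'(n,m)$, the root vectors of a real root $\alpha$ have norm at most $Cr^{-b'\operatorname{ht}\alpha}$. By (6) and (7), the term of degree $\alpha=s\delta$ in $\log\Theta_\circ$ obeys a bound of the same form.

Each real factor of $\Theta^{-1}$ has at most $nm+1$ terms, and there are at most $n$ roots of each height. Multiplying the factors gives $b=b(n,m)\ge nm$ with
$$\sum_\beta\|\bar\Theta_\beta\|\,r^{b\operatorname{ht}\beta}\le C .$$

Put $\theta=r^{b+1}$. Give $W^{\otimes N}$ the weighted $\ell^1$-norm in which $u_{\gamma_N}\otimes\dots\otimes u_{\gamma_1}$ has norm $\theta^{-\sum_j j\operatorname{ht}\gamma_j}$. In $W^{\otimes N}\otimes W$ the last factor has position $j=0$. Since $\|K_i^{-1}\|\le r^{-nm}$ on $W$, the $f_i$ are bounded on $W^{\otimes N}$ uniformly in $N$. By (2), $\Theta^{-1}$ acts on $W^{\otimes N}\otimes W$ as a product of $N$ factors, one for each position $j\geq1$. On this space, therefore,
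$$\sum_\beta\|\bar\Theta_\beta\|\le\prod_{j\ge1}(1+Cr^j)<\infty.\tag9$$

**Step 2: iterating $\Phi$.** Let $v^*$ be the coefficient of $v$, and define the $U^-$-linear map
$$\kappa_N:L\to W^{\otimes N},\qquad\kappa_Nw=\sum v^*(\Phi_{\gamma_N}\cdots\Phi_{\gamma_1}w)\,u_{\gamma_N}\otimes\dots\otimes u_{\gamma_1}.$$
We show by induction that $\|\kappa_Nv\|\le C^N$.

Comparing (3) with its conjugate gives $w_\gamma=q^{c(\Lambda)-c(\Lambda-\gamma)}\,\overline{w_\gamma}$. If $w_\gamma\ne0$, this exponent is at least $2\operatorname{ht}\gamma$, because $(\mu,\mu)\le(\Lambda,\Lambda)$ for all weights $\mu$ of $L$. By (4), the $u_\gamma$-components of $\eta=(\kappa_N\otimes1)\Phi v$ satisfy
$$\eta_\gamma=q^{c(\Lambda)-c(\Lambda-\gamma)}\,(\Theta^{-1}\eta)_\gamma ,$$
a form of the ABRR equation [ABRR]. Put $s_h=\sum_{\operatorname{ht}\gamma=h}\|\eta_\gamma\|$. By (9),
$$s_h\le Cr^{2h}(s_0+\dots+s_{h-1})\quad(h\ge1),\qquad\text{so}\qquad\|\eta\|\le s_0\prod_{h\ge1}(1+Cr^{2h}).$$
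Here $s_0=\|\kappa_Nv\|$. Also $\|\eta\|=\|\kappa_{N+1}v\|$, since shifting all positions preserves the norm in total weight zero. This completes the induction. As the $f_i$ are uniformly bounded, $\|\kappa_Nw\|=O(C^N)$ for every fixed $w$.

**Step 3: eigenvalues.** Let $\Phi_0w=\zeta w$ with $0\ne w\in L_{\Lambda-\beta}$. Choose a monomial $x$ in the $e_i$ with $v^*(xw)\ne0$. In $\zeta^Nv^*(xw)=v^*(x\Phi_0^Nw)$, move each $e_i$ to the right by (3).

We get at most $(N+1)^{\operatorname{ht}\beta}$ terms $v^*(\Phi_{\gamma_N}\cdots\Phi_{\gamma_1}w')$, with coefficients bounded independently of $N$. In each term $w'$ lies in a fixed finite set, all $\gamma_j\le0$, and $-\sum\gamma_j\le\beta$. By Step 2 each term is $O(C^N\theta^{-N\operatorname{ht}\beta})$. Take $N$-th roots and let $N\to\infty$. ∎

**Proof of (B).** By Lemma 8 and density, the rational function $x_\beta(q)$ satisfies
$$|x_\beta(q)|\le C\,r^{-(b+1)\operatorname{ht}\beta}\dim L_{\Lambda-\beta}$$
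on each circle $|q|=r<1$. By Lemma 6 it is also regular at $0$. So it has no poles in the unit disc, and the bound holds for all $|q|\le r$.

The character of $L$ converges for $|e^{-\alpha_i}|<1$, and $r$ may be arbitrarily close to $1$. Hence $X_\lambda$ converges absolutely and locally uniformly for $|q|<1$ and $|e^{-\alpha_i}|<1$. Both sides of (8) are thus holomorphic in $|q|<1$ with the same Taylor series, so they agree there.

For $|q|\neq1$, the series $D^{\pm1}$ converge absolutely when $|e^{-\alpha_i}|<\min(1,|q|^{-2m})$. So for $|q|<1$, the series $e^{-\lambda}J_\lambda=X_\lambda/D$ converges absolutely when $|e^{-\alpha_i}|<1$. Because $\bar J_\lambda=J_\lambda$, the same holds for $|q|>1$. Its value at $e^{-\alpha_i}=q^{-2k}$ is then given by (8) with $q$ inverted, which is the stated formula. Finally $|q|^{-2k}<|q|^{-2m}$, so $\chi_\lambda=e^{m\rho}DJ_\lambda$ also converges absolutely at this point. ∎
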